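\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Sk}{\mathcal S}
\newcommand{\car}{\operatorname{car}}
\newcommand{\NTIME}{\operatorname{NTIME}}

\title{First-Order Logic Is Universal for Property Testing\\ in Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the query complexity of testing properties definable in first-order logic (FO) in the bounded-degree graph model. We show that FO is universal for property testing. Let $L$ be any property of strings that is decidable in nondeterministic almost-linear time, and let $\eta>0$. We construct a $\forall^*\exists^*$ sentence on graphs of maximum degree $3$ that is exactly as hard to test as $L$, up to a logarithmic factor. Strings of length $k$ correspond to graphs with $O(k^{1+\eta})$ vertices. Conversely, every FO property is as hard to test as some such $L$. Up to these losses, this characterises the query complexities of FO properties. For example, every rational $\alpha\in(0,1)$ is the query exponent of an FO property, and some FO property admits an exponential quantum speed-up.

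A model of our sentence has to contain a certificate for membership in $L$, and the tester may read it. Our main tool is a locally checkable certificate of almost-linear size from which $t$ queries learn no more than $O(t)$ bits of the input.
\end{abstract}

\section{Introduction}

A \emph{property tester} is a randomised algorithm that inspects a small part of its input and distinguishes inputs that have a property from inputs that are far from having it \cite{RS96,GGR98}. In the \emph{bounded-degree model} of Goldreich and Ron \cite{GR02}, the input is an $n$-vertex graph of constant maximum degree, and the tester asks for neighbours of vertices. Connectivity, subgraph-freeness \cite{GR02} and all hyperfinite properties \cite{NS13} can be tested with a constant number of queries. Bipartiteness requires $\Omega(\sqrt n)$ queries \cite{GR02}, and $3$-colourability requires $\Omega(n)$ \cite{BOT02}.

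First-order logic (FO) looks like a natural source of easy properties. By Hanf's theorem \cite{Han65}, on bounded-degree graphs an FO sentence can only count neighbourhoods of constant radius up to a constant threshold. Adler and Harwath \cite{AH18} asked whether all FO properties are testable with constantly many queries. Adler, K\"ohler and Peng \cite{AKP21,AKP24} proved that this holds for the prefix class $\Sigma_2$ (that is, $\exists^*\forall^*$) and fails for $\Pi_2$ (that is, $\forall^*\exists^*$). They asked whether a sublinear number of queries, such as $\sqrt n$, always suffices, and they began a search for the line between easy and hard FO properties. Behind both lies a general question: what restrictions does first-order definability place on the complexity of testing?

We show that it places essentially none, apart from the obvious computational one.

\medskip
\emph{The query complexities of FO properties of bounded-degree graphs are those of string properties in nondeterministic almost-linear time, up to a logarithmic factor in the number of queries and an arbitrarily small power in the size of the input.}
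\medskip

To make this precise, let $Q_\varphi(n,\eps)$ be the number of queries needed to $\eps$-test the sentence $\varphi$ on $n$-vertex graphs. Let $Q_L(k,\eps)$ be the number needed to $\eps$-test $L\subseteq\{0,1\}^*$ on strings of length $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that the following holds for all $L\in\NTIME(k^{1+o(1)})$ and all $m\ge1$. There are a $\Pi_2$ sentence $\varphi$ on graphs of maximum degree $3$, constants $C$ and $j_0$, and integers $n_j=\Theta(2^{(m+c)j})$, such that every model of $\varphi$ has $n_j$ vertices for some $j\ge j_0$. Moreover, for all $j\ge j_0$ and $\eps\ge C2^{-j}$, with $k=2^{mj}$ and $n=n_j=\Theta(k^{1+c/m})$,
\begin{equation}\label{eq:main}
\frac1C\,Q_L(k,C\eps)\ \le\ Q_\varphi(n,\eps)\ \le\ C\log n\cdot\Big(Q_L(k,\eps/C)+\frac1\eps\Big).
\end{equation}
\end{theorem}

The converse is easy (Proposition~\ref{prop:converse}). Theorem~\ref{thm:main} is thus a capturing theorem in the sense of descriptive complexity, with query complexity as the quantity that is preserved. If the size may grow polynomially, it applies to every property in NP (Corollary~\ref{cor:np}). In particular, it applies to triangle-freeness of dense graphs, graph isomorphism and membership in any explicit code, whether or not their query complexity is known. Here are two concrete consequences. Both refer to those sizes $n$ for which the sentence has models.

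\begin{corollary}\label{cor:exp}
For every rational $\alpha\in(0,1)$ there is a $\Pi_2$ property of graphs of maximum degree $3$, with infinitely many models, whose query complexity is $\Omega(n^\alpha/\log n)$ and $O(n^\alpha\log n)$ for every sufficiently small fixed $\eps$.
\end{corollary}

\begin{corollary}\label{cor:quantum}
For every $\eta>0$ there is a $\Pi_2$ property of graphs of maximum degree $3$, with infinitely many models, that can be tested with $(\log n)^{O(1)}$ quantum queries but requires $\Omega(n^{1/2-\eta})$ classical queries, for every sufficiently small fixed $\eps$.
\end{corollary}

Corollary~\ref{cor:exp} shows that no bound of the form $n^{1-\eta}$ holds for all of FO, and that there is no gap anywhere in the range of exponents.

\paragraph{Our techniques}
We write a string $x$, with repetitions, on the leaves of a complete tree. As in \cite{AKP21}, FO forces the tree together with an expander on each level. Our expanders are given by affine maps, and property~(T) shows that a small modification of the graph cannot rearrange the leaves. Hence distances between graphs reflect distances between strings. The tree also allows a tester to find any bit of $x$ in $O(\log n)$ steps. To express that $x\in L$, we place a certificate on a vanishing fraction of the leaves.

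The difficulty is the lower bound in \eqref{eq:main}. The certificate does not affect distances, but the tester can read it, and a single bit of a computation may reveal, say, the parity of $x$. Even the position of an error in a false certificate may be found by binary search. Standard ways of protecting a computation against $t$ probes multiply its size by at least $t$. As $t$ may be close to $k$, we cannot afford this.

We distribute the certificate over $k=q^m$ parties, indexed by $[q]^m$, each of which holds $q^{O(1)}$ bits. The computation is secret-shared along each of the $m$ axes in turn. Each round increases the amount of data by a constant factor, and it multiplies the number of parties that must be inspected to learn anything by $\Omega(q)$. The resulting constraints can be satisfied for every $x$, and only a hidden output bit depends on whether $x\in L$. That bit is checked by a random flow. A false certificate then needs to violate just one equation, at a party of our choice, and it looks like a true certificate to anyone who misses that party.

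\paragraph{Other related work}
Goldreich \cite{Gol} gave explicit, slowly growing lower bounds for the property of \cite{AKP24}. We are not aware of a published polynomial lower bound for an FO property in this model. For recent positive results on restricted classes of graphs see \cite{AS26}.

Goldreich and Wigderson \cite{GW21} transfer testing problems from strings to bounded-degree graphs by means of robustly and locally self-ordered graphs. Our use of the tree and its expanders follows their approach. Their properties are not required to be definable, so no certificate is needed there. Hierarchy theorems for general properties are due to Goldreich, Krivelevich, Newman and Rozenberg \cite{GKNR12}. An exponential quantum speed-up for a property of bounded-degree graphs was first obtained in \cite{BCG20}. Hard instances that violate very few local constraints go back to Ben-Sasson, Harsha and Raskhodnikova \cite{BHR05}, and secret sharing is used to make proofs useless to a tester in \cite{BFLR20}.

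Our certificates use several ideas from cryptography: private circuits \cite{ISW03}, proofs that simulate a multiparty computation \cite{IKOS09}, packed secret sharing \cite{FY92}, checking many sharings in one batch \cite{BH08,DIK10}, and the recursive replacement of a party by a committee \cite{HM00}. We prove the statement that we need from scratch. The expanders are those of Margulis \cite{Mar73}, and their description by carries is the automaton representation of affine groups \cite{BS98}.

\paragraph{Further discussions and open problems}
Because of the term $\log n$, Theorem~\ref{thm:main} does not characterise the FO properties that are testable with \emph{constantly} many queries. Some unbounded loss is inherent in our approach, since a family of expanders is never testable with constantly many queries \cite{FPS19}. It would be interesting to know whether the size $k^{1+c/m}$ can be reduced to $k(\log k)^{O(1)}$ for properties in nondeterministic quasi-linear time.

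\paragraph{Structure of the paper}
Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:skeleton} we define the rigid structures, and in Section~\ref{sec:cert} we construct the certificates. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The converse and the corollaries are in Section~\ref{sec:apps}.

\section{Preliminaries}\label{sec:prelim}

We write $[q]=\{0,\dots,q-1\}$. All graphs and structures are finite and non-empty.

\paragraph{Property testing}
Fix a degree bound $d$. A graph on $n$ vertices is \emph{$\eps$-far} from a property if more than $\eps dn$ edges must be inserted or deleted to obtain a graph with the property, and \emph{$\eps$-close} otherwise. A string of length $k$ is $\eps$-far from $L$ if it differs from every member of $L\cap\{0,1\}^k$ in more than $\eps k$ positions. An \emph{$\eps$-tester} knows the size of the input. It accepts inputs with the property, and rejects $\eps$-far inputs, with probability at least $2/3$. It may be adaptive. A query to a graph returns the $i$-th neighbour of a vertex, if there is one, and a query to a string returns one bit. The quantities $Q_\varphi(n,\eps)$ and $Q_L(k,\eps)$ are the least worst-case numbers of queries of an $\eps$-tester. Running time is not restricted.

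The class $\NTIME(k^{1+o(1)})$ refers to multitape Turing machines. Nondeterministic random access machines define the same class \cite{GS89}.

\paragraph{Local conditions}
A condition on a vertex is \emph{local} if it depends only on the isomorphism type of a ball of fixed radius around the vertex. On graphs of bounded degree there are finitely many such types, and each is defined by an $\exists^*\forall^*$ formula \cite{AKP21}. So a local condition and its negation are both in $\Sigma_2$. It follows that, for local conditions $\alpha$ and $\beta$, the statement ``every vertex satisfies $\alpha$, and at most one vertex satisfies $\beta$'' is in $\Pi_2$.

\paragraph{Two tools}
For $M\ge3$, the group $\Z^M\rtimes\mathrm{SL}_M(\Z)$ is generated by the \emph{translations} $v\mapsto v+\mathbf e_i$ and the \emph{transvections} $v\mapsto v+v_{i'}\mathbf e_i$, where $i\ne i'$. It has Kazhdan's property~(T) \cite{BHV08}, which gives the following.

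\begin{fact}\label{fact:T}
There is $\kappa=\kappa(M)>0$ such that, whenever this group acts on a finite set $Y$ and $f\colon Y\to\mathbb R$, some generator $g$ satisfies $\|f\circ g-f\|_2\ge\kappa\|f-\bar f\|_2$. Here $\bar f$ is obtained by averaging $f$ over each orbit.
\end{fact}

\begin{fact}[Bene\v s \cite{Ben65}]\label{fact:benes}
For every $b$ there is a sequence of $2b-1$ bit positions such that every permutation of $\{0,1\}^b$ is a composition of $2b-1$ steps, where the $i$-th step exchanges some pairs of strings that differ only in the $i$-th position of the sequence.
\end{fact}

\section{A class of rigid structures definable in FO}\label{sec:skeleton}

Fix $M\ge3$. Let $V_i=(\Z/2^i\Z)^M$, which we identify with $[2^i]^M$. We arrange $V_0,\dots,V_j$ as the levels of a tree. The children of $u\in V_i$ are the elements $u_a=u+2^ia$ of $V_{i+1}$, one for each \emph{digit} $a\in\{0,1\}^M$.

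Let $\G$ consist of the translations, the transvections and the maps that swap two coordinates. Each $g\in\G$ has the form $v\mapsto A_gv+b_g$ and permutes every level. The \emph{carry} of $g$ at $u\in V_i$ is
\[
\car_g(u)=\lfloor (A_gu+b_g)/2^i\rfloor\in\{0,1\}^M,
\]
computed coordinatewise over the integers. The root is fixed by $g$ and has carry $b_g$. For a child $u_a$ we have
\begin{equation}\label{eq:carry}
g(u_a)=g(u)_{a'},\qquad\text{where }a'\in\{0,1\}^M\text{ and }\car_g(u)+A_ga=a'+2\car_g(u_a).
\end{equation}
We need one more permutation $\nu$. Number the digits from $0$ to $2^M-1$. Let $\nu$ fix the root, and put
\begin{equation}\label{eq:next}
\nu(u_a)=u_{a+1}\quad(a<2^M-1),\qquad \nu(u_{2^M-1})=\nu(u)_0 .
\end{equation}

The \emph{skeleton} $\Sk_j$ consists of this tree and the directed edges $u\to g(u)$, coloured by $g\in\G\cup\{\nu\}$. The label of an element records its digit, its carries, and whether it is the root or a leaf.

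\begin{lemma}\label{lem:skeleton}
Suppose that a structure with such labels and edges satisfies the following.
\begin{enumerate}
\item There is at most one root. It has no parent, and every other element has exactly one. Leaves have no children, and every other element has exactly one child with each digit.
\item Each $g\in\G\cup\{\nu\}$ is a permutation that fixes the root and preserves being a leaf. The carries of the root are the vectors $b_g$. Rules \eqref{eq:carry} and \eqref{eq:next} hold.
\end{enumerate}
Then the structure is isomorphic to $\Sk_j$ for some $j$.
\end{lemma}

\begin{proof}
The \emph{height} of an element is the supremum of the lengths of the walks that descend from it. We show by induction on $t$ that having height at least $t$ is invariant under $\nu$. This is trivial for $t=0$. For the inductive step, either $u$ and $\nu(u)$ are both leaves, or all their children lie on one orbit of $\nu$, by \eqref{eq:next}. In the second case all or none of these children have height at least $t$. This proves the claim, and it follows that siblings have the same height.

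An element of infinite height has a child of infinite height, so all its $2^M$ children have infinite height. Distinct elements have disjoint sets of children, and the structure is finite. Hence there is no element of infinite height, and so the parent relation has no cycle. Therefore every element descends from the unique root. Since siblings have the same height, the tree is complete. Rules \eqref{eq:carry} and \eqref{eq:next} now determine all edges and carries, level by level.
\end{proof}

Apart from the uniqueness of the root, the conditions of the lemma are local. Note also that the $i$-th translation has a non-zero carry at $v\in V_j$ exactly if $v_i=2^j-1$. So local conditions can test whether a coordinate of a leaf is $0$, and they can increment a block of coordinates regarded as a number in base $2^j$.

\subsection{Extension to simple graphs}

A \emph{decoration} of $\Sk_j$ gives every leaf an additional label from a fixed finite set. We encode a decorated skeleton as a simple graph of maximum degree $3$. An element with label $\lambda$ is replaced by a connected \emph{gadget} $H_\lambda$, built as follows.

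Subdivide one edge of $K_4$ and attach a long path to the new vertex. The first vertices of the path carry one pendant vertex each, one for every kind of edge-end (parent, child with digit $a$, outgoing $g$, incoming $g$). Those pendant vertices whose kind occurs at an element with label $\lambda$ are the \emph{ports}. Every later inner vertex of the path carries either a pendant vertex or a vertex with two further pendant vertices. These choices spell a codeword for $\lambda$ of fixed length and weight, followed by a fixed suffix. Finally, each edge of the skeleton becomes an edge between the two corresponding ports.

All gadgets have the same number of vertices, and the position of a port does not depend on the decoration. The ports are exactly the vertices of degree $2$, so the gadgets are the components that remain when all edges between vertices of degree $2$ are deleted. In an arbitrary graph of maximum degree $3$, we use the word \emph{gadget} for such a component if, with its vertices of degree $2$ as ports, it is a copy of some $H_\lambda$. Gadgets are pairwise disjoint. The gadget that contains a given vertex, its label and the kinds of its ports can be determined from a ball of constant radius. Consequently, local conditions on decorated skeletons translate into local conditions on graphs. The encoding of $\Sk_j$ has $n_j=\Theta(2^{Mj})$ vertices, whatever the decoration.

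\subsection{Rigidity}

\begin{lemma}\label{lem:rigid}
There is a constant $K$ such that the following holds. If the graph of one decoration of $\Sk_j$ can be made isomorphic to the graph of another by at most $3\eps n_j$ edge modifications, then the two decorations differ on at most $K\eps|V_j|$ leaves.
\end{lemma}

\begin{proof}
Put $V=V_j$. Call a leaf \emph{intact} if no modified edge has an end in its gadget or adjacent to it. All but $O(\eps|V|)$ leaves are intact. The gadget of an intact leaf is still a gadget after the modification, with the same label. So the isomorphism induces an injection $\pi$ from the intact leaves to $V$ that preserves labels. It satisfies $\pi(g(v))=g(\pi(v))$ whenever $v$ and $g(v)$ are intact.

Let the group act diagonally on $V\times V$, and let $f$ be the indicator function of the graph of $\pi$. Then $\|f\circ g-f\|_2^2=O(\eps|V|)$ for every generator $g$. By Fact~\ref{fact:T}, $\|f-\bar f\|_2^2=O(\eps|V|)$.

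The orbit of $(v,v+w)$ consists of all pairs $(v',v'+w')$ with $v'\in V$ and $w'\in\mathrm{SL}_M(\Z)w$. If $w\ne0$, then some transvection moves $w$, so there are at least two choices for $w'$. Since $\pi$ is a function, $\bar f\le1/2$ on this orbit. Thus every intact $v$ with $\pi(v)\ne v$ contributes at least $1/4$ to $\|f-\bar f\|_2^2$. Hence $\pi$ fixes all but $O(\eps|V|)$ leaves, and the decorations agree on the leaves that it fixes.
\end{proof}

\section{On certificates that do not help the tester}\label{sec:cert}

Fix $L\in\NTIME(k^{1+o(1)})$ and $m\ge1$. Let $q$ be a sufficiently large power of $2$, and let $k=q^m$. We index the bits of $x\in\{0,1\}^k$ by the \emph{parties} $p\in[q]^m$. Let $\Omega=[q]\times[q]^m$, with axes numbered $0,\dots,m$. An \emph{$\ell$-line} is a set of $q$ positions in $\Omega$ that differ only in coordinate $\ell$. The $0$-line $[q]\times\{p\}$ is the \emph{row} of $p$. Let $T_\ell\colon\Omega\to\Omega$ swap coordinates $0$ and $\ell$, so that $T_0$ is the identity.

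A \emph{certificate} is a tuple $Z=(Z_0,\dots,Z_m)$ of maps $\Omega\to\{0,1\}^q$. The \emph{view} of $p$ consists of $x_p$ and the restrictions of all $Z_\ell$ and $Z_\ell\circ T_\ell$ to the row of $p$. Thus $Z_0$ holds private data, and $Z_\ell$ holds messages between parties that differ in coordinate $\ell$.

\begin{proposition}\label{prop:cert}
There is a deterministic verifier that reads a view and runs in time $q^{O(1)}$, where the exponent does not depend on $L$ or $m$. There are also constants $\theta,K'>0$ such that the following holds for all large $q$.
\begin{enumerate}
\item[(a)] If the views of all parties are accepted, then $x\in L$.
\item[(b)] For every $x\in L$ there is a distribution $\D(x)$ on certificates for which all views are accepted.
\item[(c)] For every $x\in\{0,1\}^k$ and every party $p^*$ there is a distribution $\D(x,p^*)$ on certificates, and for every set $J$ of at most $\theta k$ parties there are sets $J\subseteq\bar J\subseteq I(J)$ of parties, such that:
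\begin{enumerate}
\item[(i)] $|\bar J|\le k/100$ and $|I(J)|\le K'|J|$, and $I(J)$ is monotone in $J$;
\item[(ii)] the joint law of the views of $J$ under $\D(x,p^*)$ depends on $x$ only through the bits in $I(J)$;
\item[(iii)] if $x\in L$ and $p^*\notin\bar J$, then this law is the same as under $\D(x)$.
\end{enumerate}
\end{enumerate}
\end{proposition}

In the rest of this section we prove the proposition.

\subsection{Systems of arrays}

Let $\F$ be a field of prime order between $5q$ and $10q$. An \emph{array} is a map $\Omega\to\F$. A \emph{system of stage $\ell$}, where $0\le\ell\le m$, has $r$ variables that range over arrays. Some of them are designated as \emph{inputs}. It has constraints of three kinds.
\begin{itemize}
\item \emph{Products} $XY=X'$, which must hold at every position.
\item For each axis $i\in\{0\}\cup\{\ell+1,\dots,m\}$, an \emph{affine constraint}. This is an affine subspace $W_i\subseteq\F^{rq}$ that must contain the restriction of the $r$ arrays to every $i$-line.
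\item \emph{Transpositions} $Y=X\circ T_i$ between distinct variables, where $1\le i\le\ell$. Each variable occurs in at most one transposition, and inputs occur in none.
\end{itemize}
Several affine conditions along the same axis can be merged into one. An affine condition that must hold at every position is an affine condition along axis $0$. The \emph{size} of a system is the number of its variables and products. All our systems have size $(\log q)^{O(1)}$. They are computed by linear algebra on matrices of dimension $q(\log q)^{O(1)}$, and hence in time $q^{O(1)}$ with an absolute exponent once $q$ is large.

\begin{lemma}\label{lem:base}
There is a system $\Sigma^{(0)}$ of stage $0$, with one input $S$ and a variable $O$, that has the following properties. Write $x_p=\sum_bS(b,p)$ and $o=\sum_{\omega\in\Omega}O(\omega)$. In every solution $x\in\{0,1\}^k$ and $o\in\{0,1\}$, and $o=1$ implies $x\in L$. Every $S$ with $x\in\{0,1\}^k$ extends to a solution with $o=0$. If $x\in L$, it also extends to a solution with $o=1$.
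\end{lemma}

\begin{proof}
We use the sorting method of Gurevich and Shelah \cite{GS89}. Number the positions by $u\in[N]$, where $N=kq$ and coordinate $0$ is the most significant. The product $XX=X$ makes an array Boolean. A tuple of $O(\log q)$ Boolean arrays stores a \emph{record} at each position. The following operations are available at polylogarithmic size.

First, any Boolean circuit of polylogarithmic size can be applied at every position. Second, each bit of $u$ is available as an array, since it is a fixed function of one coordinate.

Third, we can require one list of records to be a permutation of another. Indeed, let $X^\circ$ arise from $X$ by flipping a given bit of the position. This is a linear map on the lines of one axis. A step in Fact~\ref{fact:benes} is then $Y=X+\sigma\cdot(X^\circ-X)$, where $\sigma$ is a Boolean array with $\sigma=\sigma^\circ$.

Fourth, position $u$ can access the record at position $u+1\bmod N$. To achieve this, attach to each record its position, take a permuted copy, and require that the record at $u$ has the tag $u+1\bmod N$.

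An affine constraint along axis $0$ makes $x_p$ available on the row of $p$, and we require it to be Boolean. Take a nondeterministic machine that receives the bit $x_u$ in step $u<k$ and writes it on a tape. It then either gives up or runs the machine for $L$. For large $q$ it needs fewer than $N$ steps, after which it idles. The record at $u$ contains the state, the head positions and the symbols read and written in step $u$. We check the initial state and the consistency of consecutive steps. For each tape we take a permuted copy of the records, and require that it is sorted by cell and then by time. In this copy, each entry must read what the preceding entry wrote if both concern the same cell, and it must read a blank otherwise. Finally, $O$ is $1$ at position $N-1$ if the state there is accepting, and it is $0$ in all other cases.
\end{proof}

\subsection{One round of secret sharing}

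A \emph{sharing} of an array $X$ along axis $\ell$ consists of four arrays $X^1,\dots,X^4$ with the following property. On every $\ell$-line, parametrised by $i\in[q]$, there is a polynomial $f$ of degree less than $2q$ with
\[
X(i)=f(i),\qquad X^e(i)=f(eq+i)\quad(e=1,\dots,4).
\]
A sharing determines $X$.

We say that a position \emph{belongs to} a set $J\subseteq[q]^\ell$ if its coordinates $1,\dots,\ell$ form an element of $J$. Let $J^-\subseteq[q]^{\ell-1}$ be the set of tuples that have at least $q/8$ extensions in $J$. For $E\subseteq\Omega$, let $E^-$ be the union of the $\ell$-lines that contain at least $q/8$ positions of $E$. Then
\begin{equation}\label{eq:minus}
|J^-|\le 8|J|/q\qquad\text{and}\qquad|E^-|\le8|E|.
\end{equation}
If $E$ contains all positions that belong to $J$, then $E^-$ contains all positions that belong to $J^-$.

\begin{lemma}\label{lem:round}
Let $\Sigma$ be a satisfiable system of stage $\ell-1$, where $1\le\ell\le m$. There is a system $\Sigma'$ of stage $\ell$, larger by a factor $O(m)$, that has four variables $X^1,\dots,X^4$ for each variable $X$ of $\Sigma$. Its inputs are those that come from inputs of $\Sigma$. It has the following properties.
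\begin{enumerate}
\item[(a)] In every solution of $\Sigma'$, these variables are sharings along axis $\ell$ of a solution of $\Sigma$.
\item[(b)] Every solution of $\Sigma$ has a random \emph{encoding}. This is a random solution of $\Sigma'$ that shares it.
\item[(c)] Let $J\subseteq[q]^\ell$, and let $E\subseteq\Omega$ contain all positions that belong to $J$. Suppose that two solutions of $\Sigma$ agree at all positions that belong to $J^-$, and that their inputs agree on $E^-$. Then their encodings can be coupled so that they agree at all positions that belong to $J$, and their inputs agree on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_r$ be the variables of $\Sigma$. We construct $\Sigma'$ in two steps.

\emph{Step 1: computing on shares.} Do the following for each $e\in\{1,\dots,4\}$. Replace each transposition $Y=X\circ T_i$ by $Y^e=X^e\circ T_i$. For each product $XY=X'$, add a variable $U^e$ and the product $X^eY^e=U^e$. For each axis $i\in\{0\}\cup\{\ell+1,\dots,m\}$, write $W_i=\{v:Av=\beta\}$ with a square matrix $A$. Add variables $D^e_1,\dots,D^e_r$, and the affine constraint that $(D^e_s)_s=A(X^e_s)_s-\beta$ on every $i$-line.

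Let $R=(R_1,\dots,R_\rho)$ be the list of all variables introduced so far. Consider the following conditions on an $\ell$-line.
\begin{itemize}
\item Each quadruple $(X^e)_e$ is a sharing, and the shared values lie in $W_\ell$.
\item Each quadruple $(U^e-X'^e)_e$ and each quadruple $(D^e_s)_e$ consists of the values, at the points $eq+i$, of a polynomial of degree less than $4q$ that vanishes on $[q]$.
\end{itemize}
Together they say that the restriction of $R$ to the line lies in a certain affine subspace $W\subseteq\F^{\rho q}$.

Suppose that all $(X^e)_e$ are sharings and that the constraints of Step~1 hold. On an $\ell$-line, $(U^e-X'^e)_e$ is given by a polynomial of degree less than $4q$ whose values on $[q]$ are $XY-X'$. The entries of $A$ and $\beta$ used for $D^e_s$ do not depend on $e$ or on coordinate $\ell$, so $(D^e_s)_s$, for $e=1,\dots,4$, is a sharing of $A(X_s)_s-\beta$. A polynomial of degree less than $4q$ is determined by its values at the $4q$ points $eq+i$. Also, $T_i$ maps $\ell$-lines to $\ell$-lines for $1\le i<\ell$, so the shared arrays satisfy the transpositions. Hence the shared arrays solve $\Sigma$ if and only if $R$ lies in $W$ on every $\ell$-line.

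\emph{Step 2: checking in batches.} A system of stage $\ell$ may not have a constraint along axis $\ell$, so we check membership in $W$ indirectly. A \emph{plane} is obtained by fixing all coordinates except $0$ and $\ell$. Write its positions as $(b,i)$, and let $v_b\in\F^{\rho q}$ be the restriction of $R$ to its $b$-th $\ell$-line.

Add two lists $R'$ and $R''$ of $\rho$ variables each. Require that in every plane there is a polynomial $h\colon\F\to\F^{\rho q}$ of degree less than $2q$ such that, for all $b\in[q]$, the restrictions of $R$, $R'$ and $R''$ to the $b$-th $\ell$-line are
\[
h(b)=v_b,\qquad h(q+b),\qquad h(2q+b).
\]
This is a condition on each coordinate of $h$ separately, so it is an affine constraint along axis $0$. Finally, add variables for $R'\circ T_\ell$ and $R''\circ T_\ell$, with the corresponding transpositions. Require that each of these two lists lies in $W$ on every $0$-line. This says that $h(q+b)$ and $h(2q+b)$ lie in $W$ for all $b$. The system $\Sigma'$ is now complete, and it has stage $\ell$.

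\emph{Proof of (a).} By Lagrange interpolation, every $v_b=h(b)$ is an affine combination of the $2q$ vectors $h(q),\dots,h(3q-1)$. So $v_b\in W$, and (a) follows from Step~1.

\emph{Proof of (b).} For each variable and each $\ell$-line, choose a uniformly random polynomial of degree less than $2q$ with the given values on $[q]$. The choices are independent, except that two lines matched by a transposition use the same polynomial. This determines $R$, and all $v_b$ lie in $W$. In each plane, independently, choose $h$ uniformly among the polynomials of degree less than $2q$ that take values in $W$ and satisfy $h(b)=v_b$ for $b\in[q]$. The interpolating polynomial of degree less than $q$ is one of them.

\emph{Proof of (c).} The \emph{owner} of an $\ell$-line or a plane is the tuple $p\in[q]^{\ell-1}$ of its coordinates $1,\dots,\ell-1$. Put $B_p=\{i:(p,i)\in J\}$. Each polynomial $f$ in (b) is used on one line, or on two if its variable occurs in a transposition.

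Suppose that one of these lines has its owner in $J^-$, or that the variable is an input and the line lies in $E^-$. Then the two solutions prescribe the same values for $f$, and we use the same $f$ in both encodings. Otherwise, define $B\subseteq[q]$ as follows. For an input, $B$ indexes the positions of the line that lie in $E$. For any other variable, $B$ is the union of the sets $B_p$ over the at most two owners. In both cases $|B|\le q/4$. So there is a polynomial $\delta$ of degree less than $2q$ that equals the difference of the two solutions on $[q]$ and vanishes at the $4|B|\le q$ points $eq+i$ with $i\in B$. We couple $f$ with $f+\delta$.

Now the two sets of sharings agree at all positions that belong to $J$ or to $J^-$, and the shared inputs agree on $E$. The values of $U^e$ and $D^e_s$ at a position depend only on shares at positions with the same coordinates $1,\dots,\ell$. So the whole list $R$ agrees at all positions that belong to $J$ or to $J^-$.

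Consider a plane with owner $p$, and let $v_b$ and $\tilde v_b$ be its vectors in the two encodings. If $p\in J^-$, they are equal and we use the same $h$. Otherwise $|B_p|<q/8$. Let $\delta$ be the Lagrange interpolant of degree less than $q+2|B_p|$ with
\[
\delta(b)=\tilde v_b-v_b\quad(b\in[q]),\qquad \delta(q+i)=\delta(2q+i)=0\quad(i\in B_p).
\]
Its values are linear combinations of the vectors $\tilde v_b-v_b$. They are therefore parallel to $W$, and they vanish in all coordinates that correspond to some $i\in B_p$. We couple $h$ with $h+\delta$. At the positions $(b,i)$ with $i\in B_p$, the lists $R'$ and $R''$ agree because these coordinates of $\delta$ vanish. Their transposes agree because $\delta(q+i)=\delta(2q+i)=0$.
\end{proof}

\subsection{The certificate}

Apply Lemma~\ref{lem:round} $m$ times to $\Sigma^{(0)}$, and call the resulting systems $\Sigma^{(1)},\dots,\Sigma^{(m)}$. The last one has an affine constraint along axis $0$ only.

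There are coefficients $\mu(e,i)$ with $\sum_{i\in[q]}f(i)=\sum_{e,i}\mu(e,i)f(eq+i)$ for all $f$ of degree less than $2q$. Let $O^{e_1,\dots,e_m}$ be the variables of $\Sigma^{(m)}$ that come from $O$, and put
\[
y_p=\sum_{b\in[q]}\ \sum_{e_1,\dots,e_m}\ \prod_{\ell=1}^m\mu(e_\ell,p_\ell)\cdot O^{e_1,\dots,e_m}(b,p).
\]
A solution of $\Sigma^{(m)}$ decodes to a solution of $\Sigma^{(0)}$, and then $\sum_py_p=o$.

We verify that $o=1$ by means of a flow in the Hamming graph on $[q]^m$, in which two parties are adjacent if they differ in one coordinate. A \emph{flow} is a tuple of arrays $\Phi_1,\dots,\Phi_m$. The entry $\Phi_\ell(b,p)$ is the amount that $p$ sends to the party obtained by changing $p_\ell$ to $b$. The net outflow at $p$ is
\[
\partial\Phi(p)=\sum_{\ell=1}^m\sum_{b\in[q]}\big(\Phi_\ell(b,p)-(\Phi_\ell\circ T_\ell)(b,p)\big).
\]
These values sum to zero. Conversely, a function with sum zero that is supported on a connected set of parties is the outflow of a flow inside that set.

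The map $Z_0$ stores the arrays of $\Sigma^{(m)}$, the inputs of all the systems $\Sigma^{(\ell)}$, and a flow. For $\ell\ge1$, the map $Z_\ell$ stores copies of the arrays $X$ in the transpositions $Y=X\circ T_\ell$ of $\Sigma^{(m)}$, of the inputs of $\Sigma^{(\ell-1)}$ and $\Sigma^{(\ell)}$, and of $\Phi_\ell$. In addition, $Z_\ell(b,p)$ stores $b$, so that $p$ can read $p_\ell$ from $Z_\ell\circ T_\ell$. All this takes $(\log q)^{O(1)}\le q$ bits per position. Party $p$ checks that its row has this format, and then it checks the following.
\begin{enumerate}
\item All constraints of $\Sigma^{(m)}$ hold on its row.
\item We have $\sum_bS(b,p)=x_p$. For each $\ell\ge1$, the inputs of $\Sigma^{(\ell)}$ are sharings of those of $\Sigma^{(\ell-1)}$ on the $\ell$-line that is the image of its row under $T_\ell$.
\item We have $\partial\Phi(p)=y_p-\mathbf 1[p=0]$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:cert}]
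Suppose that all parties accept. By the first check and Lemma~\ref{lem:round}(a), the certificate decodes to a solution of $\Sigma^{(0)}$. By the second check, the input of this solution is the stored array $S$, whose row sums are $x$. Summing the third check over all $p$ gives $o=1$. So $x\in L$, which proves (a).

We define both distributions by the same experiment. Choose $S$ uniformly with row sums $x$. Extend it to a solution of $\Sigma^{(0)}$ by some fixed rule, with $o=1$ for $\D(x)$ and with $o=0$ for $\D(x,p^*)$. Encode this solution $m$ times. Then choose $\Phi$ uniformly subject to
\begin{equation}\label{eq:flow}
\partial\Phi(p)=y_p-\mathbf 1[p=0]+(1-o)\,\mathbf 1[p=p^*]\qquad\text{for all }p.
\end{equation}
The right-hand side sums to zero, so this is possible. For $o=1$ all parties accept, which proves (b).

\emph{The sets $\bar J$ and $I(J)$.} Let $\theta=1/(100(2m+1)8^m)$ and $|J|\le\theta k$. The second smallest Laplacian eigenvalue of the Hamming graph is $q$, and its degree is less than $mq$. So a set $A$ of at most $k/2$ parties has at least $q|A|/2$ outgoing edges, and at least $|A|/(2m)$ outside neighbours. Delete $J$ from the graph. If no component had more than $k/2$ parties, then some union of components would have between $k/4$ and $k/2$ parties. This would give $|J|\ge k/(8m)$, which is false. Let $\bar J$ be the complement of the unique component with more than $k/2$ parties. All outside neighbours of $\bar J\setminus J$ lie in $J$, so $|\bar J|\le(2m+1)|J|$.

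Put $J_m=\bar J$ and $J_{\ell-1}=J_\ell^-$. By \eqref{eq:minus}, $|J_0|\le(8/q)^m|\bar J|<1$, so $J_0$ is empty. Let $E^*$ be the union of the images of the rows of $\bar J$ under $T_0,\dots,T_m$. Put $E_m=E^*$ and $E_{\ell-1}=E^*\cup E_\ell^-$, where $E_\ell^-$ is taken along axis $\ell$. By downward induction, $E_\ell$ contains all positions that belong to $J_\ell$. By \eqref{eq:minus},
\[
|E_0|\le9^m|E^*|\le9^m(m+1)q|\bar J|.
\]
Let $I(J)$ be the set of parties whose row is contained in $E_0$. It contains $\bar J$ and has at most $|E_0|/q$ elements. All these sets are monotone in $J$. This proves (i).

\emph{The coupling.} Consider two runs of the experiment, on strings $x$ and $\tilde x$ that agree on $I(J)$, with arbitrary values of $o$. Every row outside $I(J)$ has a position outside $E_0$. Adding $\tilde x_p-x_p$ at such a position couples the two arrays $S$ so that they agree on $E_0$. Since $J_0$ is empty, we can apply Lemma~\ref{lem:round}(c) for $\ell=1,\dots,m$ in turn. We obtain a coupling in which the solutions of $\Sigma^{(m)}$ agree on the rows of $\bar J$, and the inputs of every stage agree on $E^*$. In particular, the values $y_p$ agree for $p\in\bar J$.

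In (ii), both runs have $o=0$ and the same $p^*$. In (iii), we have $p^*\notin\bar J$. In either case the right-hand sides of \eqref{eq:flow} agree on $\bar J$. Their difference has sum zero, and it is supported on the complement of $\bar J$, which is connected. So it is the outflow of a flow inside that complement. Adding this flow couples the two choices of $\Phi$ so that they agree on all edges at $\bar J$. Now all views of $J$ agree, which proves (ii) and (iii).
\end{proof}

\section{On the universality of $\Pi_2$-properties}\label{sec:proof}

We now prove Theorem~\ref{thm:main}.

\paragraph{The sentence}
Let $c_0\ge2$ be an absolute constant such that, for large $q$, a single-tape machine runs the verifier of Proposition~\ref{prop:cert} in fewer than $q^{c_0}$ steps on the input format described below. Put $c=2c_0+1$ and $M=m+c$. For $q=2^j$, write a leaf of $\Sk_j$ as
\[
(p,s,t,w)\in[q]^m\times[q]^{c_0}\times[q]^{c_0}\times[q].
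\]
We decorate each leaf with a bit and a symbol, subject to the following conditions.
\begin{enumerate}
\item The bit is invariant under the translations of $s$, $t$ and $w$. We denote it by $x_p$.
\item The symbol is blank if and only if $w\ne0$.
\item For each $p$, the symbols at the leaves $(p,s,t,0)$ form an accepting computation table of the verifier. Here $s$ is the tape cell and $t$ is the time, both read in base $q$ with the first coordinate least significant. At time $0$, each cell records $x_p$ and which coordinates of $s$ are zero. The cell $s=(b,z,0,\dots,0)$ also holds two bits for each $\ell\in\{0,\dots,m\}$. We interpret them as the $z$-th bits of $Z_\ell(b,p)$ and of $Z'_\ell(b,p)$.
\item The bit of $Z'_0$ equals that of $Z_0$. For $\ell\ge1$, the bit of $Z'_\ell$ at a leaf equals the bit of $Z_\ell$ at the leaf obtained by swapping the coordinates $b$ and $p_\ell$. In other words, $Z_\ell'=Z_\ell\circ T_\ell$.
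\end{enumerate}
These conditions are local, by the remark after Lemma~\ref{lem:skeleton}. So is the condition $j\ge j_0$, where $j_0$ is large enough for all the estimates above. Let $\varphi$ say that the graph consists of gadgets joined at matching ports, and that it satisfies these conditions and those of Lemma~\ref{lem:skeleton}. The only requirement that is not local is that there is at most one root. So $\varphi$ is in $\Pi_2$.

For any string $x$ and any certificate $Z$, let $G(x,Z)$ be the graph whose tables contain the computations of the verifier, whether they accept or not. Up to isomorphism, the models of $\varphi$ are the graphs $G(x,Z)$ in which all parties accept. By Proposition~\ref{prop:cert}(a) and (b), the strings that occur in models are exactly the members of $L$ of length $2^{mj}$ with $j\ge j_0$.

\begin{lemma}\label{lem:lower}
There is a constant $C$ with $Q_L(k,C\eps)\le C\,Q_\varphi(n,\eps)$.
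\end{lemma}

\begin{proof}
Let $\mathcal T$ be an $\eps$-tester for $\varphi$ that makes $t$ queries. If $t>\theta k$, we can read the whole string with fewer than $t/\theta$ queries. So let $t\le\theta k$. Given $x$, we choose $p^*$ uniformly, and we simulate $\mathcal T$ on $G(x,Z)$ with $Z\sim\D(x,p^*)$.

Number the vertices in a way that does not depend on the decoration. A query in the gadget of a leaf $(p,s,t',w)$ can be answered from the view of $p$, and all other queries have fixed answers. Let $J$ be the set of parties whose views have been needed so far. When a party is added to $J$, we read $x$ on $I(J)$. By Proposition~\ref{prop:cert}(ii), this determines the conditional law of the new view given the earlier ones, and we sample from that law. The simulation is exact. By (i), it reads at most $K't$ bits of $x$.

Suppose that $x$ is $K\eps$-far from $L$. Every bit of $x$ is written on the same number of leaves. So by Lemma~\ref{lem:rigid}, $G(x,Z)$ is $\eps$-far from satisfying $\varphi$, for every $Z$. Hence the simulation accepts with probability at most $1/3$.

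Suppose that $x\in L$. Fix the coins of $\mathcal T$. A run is described by a set $J$ of at most $t$ parties and their views. By (iii), it has the same probability under $\D(x,p^*)$ as under $\D(x)$ whenever $p^*\notin\bar J$. Since $|\bar J|\le k/100$, its probability in the simulation is at least $0.99$ times its probability under $\D(x)$. All graphs that arise from $\D(x)$ are models. So the simulation accepts with probability at least $0.99\cdot2/3=0.66$.

The majority of a constant number of independent simulations is a $K\eps$-tester for $L$.
\end{proof}

\begin{lemma}\label{lem:upper}
There is a constant $C$ such that $Q_\varphi(n,\eps)\le C\log n\cdot(Q_L(k,\eps/C)+1/\eps)$ for $\eps\ge C/q$.
\end{lemma}

\begin{proof}
Let $G$ be a graph of maximum degree $3$ on $n=n_j$ vertices. Starting from the gadget of the first vertex, follow parent edges for at most $j$ steps. Reject unless this leads to a gadget that is labelled as a root.

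For an element $u$ of $\Sk_j$, let $\gamma(u)$ be the gadget reached from this root by following the child ports given by the digits of $u$. It is undefined if some step does not arrive at the parent port of a gadget with the correct digit. We can evaluate $\gamma(u)$ with $O(\log n)$ queries. The map $\gamma$ is injective, because $u$ can be recovered by following parent edges. Let $x_p$ be the bit of $\gamma(p,0,0,0)$, or $0$ if there is no such bit.

Call $u$ \emph{good} if the following holds. The gadget $\gamma(u)$ is defined and has the skeleton label of $u$. Each of its ports is joined to the correct port of $\gamma(u')$, where $u'$ is the corresponding neighbour of $u$ in $\Sk_j$. If $u=(p,s,t,w)$ is a leaf, then its bit is $x_p$, and its symbol is blank if $w\ne0$. This can be checked with $O(\log n)$ queries.

Put $\eps'=\eps/C$. The tester samples $O(1/\eps')$ elements of $\Sk_j$ and rejects if one of them is not good. Otherwise it runs an $\eps'$-tester for $L$ on $x$. If $G$ is a model, then all elements are good and $x\in L$, so the tester accepts with probability at least $2/3$.

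Now suppose that at most an $\eps'$ fraction of the elements are not good, and that $x$ is $\eps'$-close to some $\tilde x\in L$. Take a model $G(\tilde x,Z)$. Discard the elements that are not good, the leaves with $w=0$, and the leaves with $x_p\ne\tilde x_p$. These form an $O(\eps'+1/q)$ fraction of $\Sk_j$. The gadgets of the remaining elements induce isomorphic subgraphs in $G$ and in $G(\tilde x,Z)$. Both graphs have $n$ vertices, so $G$ is $O(\eps'+1/q)$-close to a model. If $C$ is large, this distance is at most $\eps$. Hence an $\eps$-far graph violates one of the two assumptions, and it is rejected with probability at least $2/3$.
\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} prove Theorem~\ref{thm:main}.

\section{The converse and applications}\label{sec:apps}

\begin{proposition}\label{prop:converse}
For every degree bound $d$ and every FO sentence $\varphi$ there are $L\in\NTIME(k^{1+o(1)})$, a constant $C$ and lengths $k=k(n)=\Theta(n\log n)$ such that
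\[
Q_\varphi(n,C\eps)\le Q_L(k,\eps)\le C\log n\cdot\big(Q_\varphi(n,\eps/C)+1/\eps\big).
\]
\end{proposition}

\begin{proof}
Write a graph as $n$ adjacency lists with $d$ entries each, in any order, using a symbol $\bot$ for missing entries. Encode every entry by an explicit binary code of constant relative distance \cite{Jus72}, whose length is $\Theta(\log n)$ and non-decreasing in $n$. Let $L$ be the set of encodings of models. FO model checking takes linear time on graphs of bounded degree \cite{See96}, so $L\in\NTIME(k^{1+o(1)})$.

One query to a graph determines any given bit of its encoding. If the encoding is $\eps$-close to $L$, then the graph is $O(\eps)$-close to a model. This gives the first inequality.

For the second, a string defines the graph in which two distinct vertices are adjacent if each occurs in the list of the other. A query to this graph costs $O(\log n)$ bits. Sample $O(1/\eps)$ vertices and check that their lists are correctly encoded adjacency lists of this graph. Then run an $(\eps/C)$-tester for $\varphi$. If all but an $\eps/C$ fraction of the lists are correct and the graph is $(\eps/C)$-close to a model, then rewriting $O(\eps n/C)$ lists gives a member of $L$.
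\end{proof}

\begin{corollary}\label{cor:np}
Let $L\in\NTIME(k^a)$ for an integer $a\ge1$, and let $m\ge1$. Then there is a $\Pi_2$ sentence for which \eqref{eq:main} holds with $n=\Theta(k^{a(1+c/m)})$, for every fixed $\eps$ and every sufficiently large power $k$ of $2^m$.
\end{corollary}

\begin{proof}
Let $L'$ consist of the strings $x\in L$, each repeated $|x|^{a-1}$ times. It is in nondeterministic almost-linear time. Repetition preserves relative distances, and it can be tested by comparing $O(1/\eps)$ random bits with the first block. Hence
\[
Q_L(k,\eps)\le Q_{L'}(k^a,\eps)\le Q_L(k,\eps/2)+O(1/\eps).
\]
Apply Theorem~\ref{thm:main} to $L'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Choose $m$ so large that $\beta=\alpha(1+c/m)\le1$. For large $k$, let $N$ be the largest power of $2$ with $N\log_2N\le k^\beta$. Consider the tables of the polynomials of degree less than $N/2$ over the field with $N$ elements, written as blocks of $N\log_2N$ bits. A string of length $k$ is in $L$ if it consists of as many copies of one such block as fit, followed by zeros. By fast polynomial evaluation, $L\in\NTIME(k^{1+o(1)})$.

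Reading the first block and $O(1/\eps)$ random bits shows that $Q_L(k,\eps)=O(k^\beta+1/\eps)$. On the other hand, any $N/2$ entries of the table of a random polynomial are uniform and independent. The code has rate $1/2$, and the binary entropy of $0.1$ is less than $1/2$. So a uniformly random block is $0.1$-far from the code with probability $1-o(1)$. The copies of the block fill at least half of the string. Hence $Q_L(k,1/20)\ge N/2=\Omega(k^\beta/\log k)$. Now apply Theorem~\ref{thm:main}, and note that $k^\beta=\Theta(n^\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quantum}]
Let $L$ consist of the tables of the functions $f\colon\{0,1\}^b\to\{0,1\}$ for which there is $s\ne0$ with $f(u)=f(u\oplus s)$ for all $u$. It is in nondeterministic almost-linear time. Buhrman, Fortnow, Newman and R\"ohrig \cite{BFNR08} show that, with $k=2^b$, testing $L$ requires $\Omega(\sqrt k)$ classical queries for $\eps=1/8$, and takes $(\log k)^{O(1)}$ quantum queries for every fixed $\eps$. Theorem~\ref{thm:main} with large $m$ gives the classical lower bound. In the proof of Lemma~\ref{lem:upper}, each bit $x_p$ is computed by $O(\log n)$ deterministic queries to the graph. So this computation can be run in superposition, and the quantum tester for $L$ can be used there.
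\end{proof}

\section{Conclusion}

On graphs of bounded degree, a first-order sentence sees only neighbourhoods of constant radius, and it can be evaluated in linear time. We have shown that, for the purposes of property testing, only the second fact is a real restriction. Up to a logarithmic factor and an arbitrarily small power in the size, $\Pi_2$ sentences on graphs of maximum degree $3$ realise the query complexity of every property with almost-linear certificates. So the step from $\Sigma_2$ to $\Pi_2$ identified in \cite{AKP21} leads from constant query complexity directly to the full range that the computational power of FO allows.

\end{document}
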